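# Short alternating paths in the Penrose graph: a simple proof of hard-core uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazel, Stuhl and Suhov proved that the hard-core model on any Penrose rhombus tiling has a unique ground state, of density $(57-25\sqrt5)/2$, and a unique Gibbs measure at activity $u>10^5$. We give a short proof of the full theorem that can be checked by hand. From the classical list of eight vertex types we read off the ground state and a partition of the vertices into alternating paths with at most 35 vertices. This partition replaces the supertile analysis and the coarse-graining of the original proof.

## 1. Introduction

Let $G$ be the graph of vertices and edges of any Penrose rhombus (P3) tiling of the plane. Let $V$ be its vertex set and $\varphi=(1+\sqrt5)/2$. Densities are limiting proportions of vertices in large discs.

A configuration of the hard-core model at activity $u$ is an independent set $\sigma\subset V$, with formal energy $-|\sigma|\log u$. A *ground state* is a configuration whose energy cannot be lowered by a finite change. A *Gibbs measure* is a law on configurations such that, for every finite $\Lambda\subset V$ and given $\sigma\setminus\Lambda$, each admissible value of $\sigma\cap\Lambda$ has probability proportional to $u^{|\sigma\cap\Lambda|}$.

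**Theorem** (Mazel–Stuhl–Suhov [1]).

1. *For $u>1$ there is a unique ground state $I$. Its density is $(57-25\sqrt5)/2$, and no independent set has larger upper density.*
2. *For $u>10^5$ there is a unique Gibbs measure. It is given by an absolutely convergent, exponentially decaying polymer expansion around $I$, namely (8) and (10) below. Its correlations decay exponentially.*

**Previous work.** To my knowledge the proof in [1] is the only one. It uses the fourth power of the Penrose substitution and an auxiliary supertiling to cut $G$ into five patterns, which carry between 16 and 75 particles. The partition and the optimality of each pattern are verified on figures. The patterns then become the spins of a coarse-grained model.

Earlier, Flicker, Simon and Parameswaran [2] showed that maximum matchings of $G$ leave a density $81-50\varphi$ of vertices uncovered. This corresponds to the density above under König's duality. The same number is the density of confined zero modes, studied by Koga and Tsunetsugu [3].

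**What is new.** The contribution is the proof. Its main parts are a local description of $I$ (Section 3) and the following statement.

**Path Lemma.** *There are an independent set $I$ and a partition of $V$ into paths with at most 35 vertices, such that each path begins and ends in $I$ and alternates between $I$ and $V\setminus I$. Single vertices count as paths.*

The proof uses no substitution, supertiles or computer drawings. We quote two results: the table of vertex types with their frequencies, and the Kotecký–Preiss theorem. The proof in [1] also relies on this table and on a cluster expansion theorem.

Some ideas are borrowed. Certifying a strict Hall inequality by a forest is a device from matching theory [4]. Our polymers are adapted from those of Jenssen–Keevash–Perkins [5] and Cannon–Perkins [6]. Boundary conditions are handled by the standard Følner argument for graphs of polynomial growth.

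## 2. The eight vertex types

Each decorated rhombus has two *double* and two *single* edges, according to their arrows. The corner where the double edges meet is the *pole*. The opposite corner is the *tip*, and the other two corners are the *sides*. We name them as follows.

| | pole | tip | side |
|---|---|---|---|
| thick rhombus | $P$ (72°) | $T$ (72°) | $L$ (108°) |
| thin rhombus | $p$ (144°) | $t$ (144°) | $\ell$ (36°) |

**Classical fact** (types: de Bruijn [7]; densities: [8, 9]). *In every P3 tiling the corners around each vertex form one of the eight cyclic words below, with the stated densities $f$. Brackets enclose two side corners that share a double edge.*

| type | corners | density $f$ | neighbours |
|---|---|---|---|
| S | $PPPPP$ | $(18-11\varphi)/5$ | 5 D |
| K | $PPPp$ | $5\varphi-8$ | 2 D; 2 J |
| Q | $Ppp$ | $5-3\varphi$ | 2 J; one S3 or S4 |
| D | $t(LL)$ | $2-\varphi$ | one S or K; two from J, S3, S4 |
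| J | $T(\ell L)(L\ell)$ | $2\varphi-3$ | 2 D; two from K, Q; one S3, S4 or S5 |
| S3 | $T(\ell\ell)TT(\ell\ell)$ | $13-8\varphi$ | 4 D; 2 Q; 1 J |
| S4 | $TTTT(\ell\ell)$ | $13\varphi-21$ | 2 D; 1 Q; 3 J |
| S5 | $TTTTT$ | $(47-29\varphi)/5$ | 5 J |

The last column follows from the second. An edge lies between two corners at each of its ends, and up to reversal these pairs correspond by

$$PP\leftrightarrow(LL),\quad Pp\leftrightarrow(L\ell),\quad pp\leftrightarrow(\ell\ell),\quad TT\leftrightarrow L)(L,\quad T\ell\leftrightarrow Lt. \tag{1}$$

The rhombi with a common pole form a *star* (pole S), a *boat* (pole K) or a *hexagon* (pole Q). This is the familiar hexagon–boat–star grouping; see [10].

A boat has one *middle* and two *outer* thick rhombi. In a hexagon, the common side corner of the two thin rhombi is the *head*, of type S3 or S4. The tip of the thick rhombus is the *tail*. The boundary of a hexagon consists of two *flanks*, each reading head, D, J, tail.

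By (1), the types of the sides of a thick rhombus can be read either at its pole or at its tip. This gives the following table.

| thick rhombus | its sides | its tip with the two adjacent corners |
|---|---|---|
| in a star, or middle in a boat | D, D | $\ell T\ell$ |
| outer in a boat | D, J | $\ell TT$ |
| in a hexagon | J, J | $TTT$ |

We need five consequences of these tables.

**(a)** *The stars and the middle rhombi of boats are vertex-disjoint. They cover exactly the vertices of types S, K, D, J, S3.*

Indeed, $(LL)$ occurs once at D and nowhere else. The word $\ell T\ell$ occurs once at J, once at S3, and nowhere else.

**(b)** *At a D vertex, the tips of the two thick rhombi are the sides of the thin rhombus. Either both have type J and the thin rhombus has pole K, or one has type J and the other is the head of a hexagon containing the thin rhombus.*

The first sentence is the word $t(LL)$. The second follows by applying (1) to a corner $p$ in $PPPp$ or $Ppp$.

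**(c)** *The middle tip of a boat has type J. The other four rhombi at this vertex belong to two hexagons. These have a common tail, and their heads are the outer tips of the boat.*

The outer tips contain $TT$, so they are not of type J. Now apply (b) to both sides of the middle rhombus. In the word $T(\ell L)(L\ell)$ each bracket then belongs to one hexagon, and the edge between the two $L$'s leads to the tail of both.

We say that the boat *joins* these two hexagons, each along one flank. By (a) and (c), every S3 is a tip of exactly one star.

**(d)** *A hexagon with head S4 is joined along both flanks. The two hexagons with a common head S3 are mirror images, and each is joined only along the flank away from the star.*

Indeed, a flank is joined exactly when the corner across it at the head is the tip of an outer rhombus, that is, the middle letter of $\ell TT$. Now read the words of S4 and S3.

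**(e)** *A J vertex has two neighbours of type K if and only if it has a neighbour of type S3.*

Indeed, both of its $L$ corners belong to boats exactly when the edge between them ends in the middle of $\ell TT\ell$. This word occurs only at S3, where it contains the only $TT$.

## 3. The set $I$ and the paths

By (a), every tip of a star has type J or S3. Call a star *special* if all five tips have type J.

**Definition of $I$.** *Take all vertices of types D, Q and S5. Then, in each special star, replace the five D vertices by the pole and the five tips.*

### Independence

By the neighbour column, no two vertices of types D, Q, S5 are adjacent. The pole of a special star is adjacent only to removed D's. By (b) and (e), a tip of a special star is adjacent to two removed D's, two K's and one S3. Hence $I$ is independent.

### Density

By (b), no two consecutive tips of a star both have type S3. Let $x_i$ be the density of stars with exactly $i$ tips of type S3, for $i=0,1,2$.

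We count the J vertices with two K neighbours. By (e) they are in bijection with the S3 vertices. By (a)–(c) they are exactly the star tips of type J that lie between two other tips of type J. A star has $5,2,0$ such tips for $i=0,1,2$ respectively. Therefore

$$x_0+x_1+x_2=f(\mathrm S),\qquad x_1+2x_2=f(\mathrm{S3}),\qquad 5x_0+2x_1=f(\mathrm{S3}).$$

The same relations hold for the counts in a large disc up to boundary terms, so the $x_i$ exist. Solving gives $x_0=3f(\mathrm{S3})-4f(\mathrm S)$. Each special star gains one vertex, so $I$ has density

$$f(\mathrm D)+f(\mathrm Q)+f(\mathrm{S5})+3f(\mathrm{S3})-4f(\mathrm S)=41-25\varphi=\frac{57-25\sqrt5}{2}. \tag{2}$$

### Proof of the Path Lemma

We draw one path for each star and one for each boat. Vertices of $I$ are written in bold.

*Stars.* Let the pole be $s$ and the boundary cycle be $v_0\,d_1\,v_1\,d_2\cdots v_4\,d_5$, where the $v_i$ are the tips. For a special star take

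$$\mathbf s,\ d_1,\ \mathbf{v_1},\ d_2,\ \mathbf{v_2},\ d_3,\ \mathbf{v_3},\ d_4,\ \mathbf{v_4},\ d_5,\ \mathbf{v_0}.$$

Otherwise choose the labels so that $v_0$ has type S3. By (b), its two Q neighbours $q,q'$ are adjacent to $v_1,v_4$ respectively. Take the 13-vertex path

$$\mathbf q,\ v_1,\ \mathbf{d_2},\ v_2,\ \mathbf{d_3},\ v_3,\ \mathbf{d_4},\ v_4,\ \mathbf{d_5},\ s,\ \mathbf{d_1},\ v_0,\ \mathbf{q'}.$$

*Boats.* Let the boat join the hexagons $H$ and $H'$, where $H'$ follows $H$ counterclockwise around their common tail. Let $q,q'$ be their poles and $h'$ the head of $H'$. Let the middle rhombus have pole $k$, tip $j$ and sides $d\in H$, $d'\in H'$. Take

$$\mathbf q,\ j,\ \mathbf d,\ k,\ \mathbf{d'},\qquad\text{continued by }\ h',\ \mathbf{q'}\ \text{ if $h'$ has type S4.}$$

*Gluing.* By (a) and (d), every vertex not of type Q or S5 lies on exactly one of these paths. At a vertex Q, fact (d) leaves two cases.

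- Its hexagon has head S4. Then one boat path ends there, one begins there, and no star path contains it.
- Its hexagon has head S3. Then no boat path ends there, at most one begins there, and it is an end of at most one star path.

So the boat paths concatenate into disjoint chains. The hexagons along a chain share a tail, and each is obtained from the previous one by a counterclockwise rotation through 72°.

A closed chain therefore has five hexagons and 30 vertices, and its tail is an S5 vertex that serves no other chain. Replace one of its edges $qj$ by the edge from $j$ to the tail. This gives an alternating path with 31 vertices and both ends in $I$.

An open chain starts at a hexagon with head S3. It cannot come round to that hexagon again, because only one of its flanks is joined. So it has at most four boats, the last with $h'$ of type S3, and hence at most $1+3\cdot6+4=23$ vertices.

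By the mirror symmetry in (d), only one of the two ends $q,q'$ of a non-special star path begins a chain. Gluing there gives a path with at most $13+23-1=35$ vertices.

Finally, take each unused Q or S5 vertex as a path by itself. ∎

## 4. The ground state

Put $C=V\setminus I$. For $A\subset C$, let $N(A)$ be the set of neighbours of $A$ **in $I$**.

Each path contains at most 17 vertices of $C$. List them in order, and call a nonempty set of consecutive ones an *interval*. A finite set $A\subset C$ splits into maximal intervals; let $r(A)$ be their number. An interval of size $m$ has $m+1$ neighbours along its path, and different maximal intervals share none of these. Hence

$$|N(A)|\ \ge\ |A|+r(A)\ \ge\ |A|+|A|/17. \tag{3}$$

Call two vertices of $C$ *linked* if they are equal, are adjacent, or have a common neighbour in $I$. For subsets of $C$, the words *connected* and *component* refer to links. A *polymer* is a finite, nonempty, connected subset of $C$ that is independent in $G$.

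For a configuration $\sigma$ write $\eta=\sigma\cap C$. A polymer $\gamma$ is *$\delta$-isolated* in $\eta$ if

$$\gamma\subset\eta\quad\text{and}\quad |N(\gamma)\cap N(\eta\setminus\gamma)|\le\delta|\gamma|.$$

**Lemma 1.** *Let $\delta>0$. Every $c\in\eta$ lies in a $\delta$-isolated polymer. If the component of $c$ in $\eta$ is infinite, then $c$ lies in infinitely many.*

*Proof.* A finite component is itself $\delta$-isolated. In an infinite component, let $\gamma_n$ be the set of vertices reached from $c$ by at most $n$ links within $\eta$. These polymers increase strictly. Since $\gamma_n$ lies in a disc of radius $2n$ edge lengths, $|\gamma_n|=O(n^2)$. Hence $|\gamma_{n+1}|\le(1+\delta/7)|\gamma_n|$ for infinitely many $n$.

For these $n$ the polymer $\gamma_n$ is $\delta$-isolated, because degrees are at most 7 and $N(\gamma_n)\cap N(\eta\setminus\gamma_n)\subset N(\gamma_{n+1}\setminus\gamma_n)$. ∎

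**Proof of part 1.** A finite change of $I$ that occupies $A\subset C$ must vacate $N(A)$. By (3), every nontrivial finite change loses particles. So $I$ is a ground state.

Let $\sigma$ be any ground state, and suppose $\eta\ne\emptyset$. Choose a $\frac1{18}$-isolated polymer $\gamma$. Remove $\gamma$ and occupy $N(\gamma)\setminus N(\eta\setminus\gamma)$. The result is independent, and by (3) it gains at least $|\gamma|/17-|\gamma|/18>0$ particles. This is a contradiction. So $\sigma\subset I$, and then $\sigma=I$ because no particle can be added.

The density of $I$ is given by (2). On each path, no independent set has more vertices than $I$ does. The paths have bounded length, so no independent set has larger upper density. ∎

## 5. The Gibbs measure

Let $u>10^5$. For finite $A\subset C$ put

$$w(A)=u^{|A|}(1+u)^{-|N(A)|}.$$

This weight is multiplicative over components, and $w(A)\le u^{-r(A)}$ by (3).

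### Convergence of the expansion

*Each $c\in C$ is linked to at most 19 vertices, itself included.* Indeed, vertices of $I$ have degree 3 or 5. So a neighbour of $c$ of type D or Q accounts for at most two other vertices linked to $c$, and any other neighbour accounts for at most four. For $c$ of type S, K, D, J, S3, S4, the neighbour column gives totals of at most $10,12,12,16,16,18$.

**Lemma 2.** *For every $c\in C$, the sum over polymers containing $c$ satisfies*

$$\sum_{\gamma\ni c}w(\gamma)\,e^{0.05|\gamma|}\le0.0021. \tag{4}$$

*Proof.* We prove the bound for the larger summand $\hat w(\gamma)=u^{-r(\gamma)}e^{0.05|\gamma|}$. We restrict the sum to $|\gamma|\le n$ and use induction on $n$, starting from the empty sum at $n=0$.

Let $R$ be the maximal interval of $\gamma$ containing $c$. Intervals are connected, so the components $\gamma_i$ of $\gamma\setminus R$ are unions of the other maximal intervals. Thus $\hat w(\gamma)=\hat w(R)\prod_i\hat w(\gamma_i)$.

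The $\gamma_i$ are distinct polymers of size less than $n$. Each contains one of the at most $19|R|$ vertices linked to $R$. By induction, all such polymers have total $\hat w$-weight at most $19\cdot0.0021\,|R|\le0.04|R|$. So for fixed $R$, the sum of $\prod_i\hat w(\gamma_i)$ over all families $\{\gamma_i\}$ is at most $e^{0.04|R|}$.

At most $\min(m,18-m)$ intervals of size $m$ contain $c$, and $e^{0.09}<1.1$. The sum is therefore at most

$$\frac1u\sum_{m=1}^{17}\min(m,18-m)\,1.1^m=\frac{1.1}{u}\Big(\sum_{i=0}^{8}1.1^i\Big)^2<\frac{1.1\cdot13.6^2}{10^5}<0.0021.\qquad∎$$

Call two polymers *incompatible*, written $\gamma\not\sim\gamma'$, if they contain linked vertices. A *cluster* $X$ is a finite nonempty set of polymers whose incompatibility graph is connected. Write $\overline X$ for its union and $\|X\|=\sum_{\gamma\in X}|\gamma|$. For finite $\Lambda\subset C$ let

$$Z(\Lambda)=\sum_{A\subset\Lambda\text{ independent}}w(A).$$

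Splitting $A$ into components shows that $Z(\Lambda)$ is the partition function of compatible families of polymers in $\Lambda$.

**Kotecký–Preiss theorem** [11]. *Let $a,b$ be nonnegative functions on polymers such that, for every $\gamma$,*

$$\sum_{\gamma'\not\sim\gamma}w(\gamma')e^{a(\gamma')+b(\gamma')}\le a(\gamma). \tag{5}$$

*Then there are numbers $\Phi(X)$, depending only on the polymers of the cluster $X$ and their weights, such that for all finite $\Lambda$ and all $\gamma$,*

$$\log Z(\Lambda)=\sum_{\overline X\subset\Lambda}\Phi(X), \tag{6}$$

$$\sum_{X\not\sim\gamma}|\Phi(X)|\exp\Big(\sum_{\gamma'\in X}b(\gamma')\Big)\le a(\gamma). \tag{7}$$

*Here $X\not\sim\gamma$ means that some member of $X$ is incompatible with $\gamma$.*

Take $a(\gamma)=0.04|\gamma|$ and $b(\gamma)=0.01|\gamma|$. Condition (5) follows from (4), since $19\cdot0.0021\le0.04$. Applying (7) to $\gamma=\{c\}$ gives

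$$\sum_{X:\ c\in\overline X}|\Phi(X)|\,e^{\|X\|/100}\le0.04\qquad(c\in C). \tag{8}$$

So the expansion converges absolutely and decays exponentially.

### Proof of part 2

Gibbs measures exist by compactness. Let $\mu$ be any one of them.

Fix a finite $\Lambda\subset C$. Condition on $\sigma$ outside $\Lambda\cup N(\Lambda)$, and sum over the states of $N(\Lambda)$. Each vertex of $N(\Lambda)$ with no occupied neighbour contributes a factor $1+u$. It follows that

$$\mu(\eta\cap\Lambda=A\mid\eta\setminus\Lambda=\xi)\ \propto\ w(A)\,(1+u)^{|N(A)\cap N(\xi)|} \tag{9}$$

for those $A\subset\Lambda$ with $A\cup\xi$ independent. The normalising sum is at least 1, because of the term $A=\emptyset$.

**Step 1: almost surely all components of $\eta$ are finite.** Choose $\delta>0$ with $(1+u)^\delta\le e^{0.05}$. Formula (9) with $\Lambda=A=\gamma$ gives

$$\mu(\gamma\text{ is $\delta$-isolated in }\eta)\le w(\gamma)e^{0.05|\gamma|}.$$

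By (4) and the Borel–Cantelli lemma, almost surely each $c$ lies in only finitely many $\delta$-isolated polymers. Lemma 1 now excludes infinite components.

**Step 2: $\mu$ is given by the expansion.** Take finite sets $\Lambda_n\uparrow C$. Let $\xi_n$ be the union of the components of $\eta$ that are not contained in $\Lambda_n$. Let $\Lambda_n'$ be the set of vertices of $\Lambda_n$ linked to no vertex of $\xi_n$.

The sets $\eta$ with a given $\xi_n$ are exactly the sets $\xi_n\cup A$ with $A\subset\Lambda'_n$ independent. They all agree outside $\Lambda_n$, and $N(A)\cap N(\xi_n)=\emptyset$. By (9), the conditional probability of $A$ given $\xi_n$ is $w(A)/Z(\Lambda'_n)$. So for finite $B\subset C$,

$$\mu(\eta\cap B=\emptyset)=\mathbb E_\mu\Big[\mathbf 1_{\{\xi_n\cap B=\emptyset\}}\frac{Z(\Lambda_n'\setminus B)}{Z(\Lambda_n')}\Big].$$

By Step 1, almost surely each vertex of $C$ lies in $\Lambda'_n$ for all large $n$. The integrand is at most 1. Hence (6), (8) and dominated convergence give

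$$\mu(\eta\cap B=\emptyset)=\exp\Big(-\sum_{\overline X\cap B\ne\emptyset}\Phi(X)\Big).$$

For finite $F\subset V$, let $E_F$ be the event that $\sigma$ agrees with $I$ on $F$. Let $F^+\subset C$ consist of $F\cap C$ and all neighbours of $F\cap I$. The event $E_F$ requires $F^+$ to be vacant. Given this, the vertices of $F\cap I$ are occupied independently with probability $u/(1+u)$. Thus

$$\mu(E_F)=\Big(\frac u{1+u}\Big)^{|F\cap I|}\exp\Big(-\sum_{\overline X\cap F^+\ne\emptyset}\Phi(X)\Big). \tag{10}$$

By inclusion–exclusion these numbers determine all cylinder probabilities. They do not depend on the choice of $\mu$. So the Gibbs measure is unique, and in particular extreme.

**Step 3: correlations.** Let $F_1,F_2$ be finite sets at graph distance $n\ge1$. By (10),

$$\log\frac{\mu(E_{F_1}\cap E_{F_2})}{\mu(E_{F_1})\,\mu(E_{F_2})}=\sum_{\overline X\text{ meets both }F_1^+\text{ and }F_2^+}\Phi(X).$$

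A link spans graph distance at most 2, so these clusters have $\|X\|\ge n/2$. Using (8), the bound $|F_1^+|\le5|F_1|$, and the inequality $|x-y|\le|\log(x/y)|$ on $(0,1]$, we obtain

$$|\mu(E_{F_1}\cap E_{F_2})-\mu(E_{F_1})\mu(E_{F_2})|\le|F_1|\,e^{-n/200}.$$

Every local observable is a linear combination of indicators of events $E_F$, with $F$ inside its support. So correlations of all local observables decay exponentially. This completes the proof of the Theorem. ∎
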